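# Modulo-Lattice Schemes for Control and Tracking over Gaussian Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider unstable linear plants whose sensors reach their controllers through a network of power-limited Gaussian channels. For a single scalar channel, the threshold for mean-square stabilization is known to be the Shannon capacity. For networks, even a cascade of two channels, the known necessary and sufficient conditions do not meet. We close this gap for every memoryless Gaussian network. Up to the boundary, the plants can be stabilized if and only if their entropies lie in the feedback capacity region of the network. The result holds for vector plants, unbounded disturbances and every moment of order at least one, and it needs no feedback link. We also show that an uncontrolled unstable process can be tracked up to the Shannon capacity when the feedback link is noisy and has a fixed, finite signal-to-noise ratio. Both schemes build on the modulo-lattice feedback of Ben-Yishai and Shayevitz. They add a way to repair modulo-aliasing at a vanishing cost in average power.

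## I. Introduction

An unstable plant generates uncertainty at a rate $H$, the sum of the logarithms of the moduli of its unstable eigenvalues. It cannot be stabilized over a channel of capacity below $H$. Capacity above $H$ is in general not enough, because rare decoding errors are amplified exponentially [2]. The scalar additive white Gaussian noise (AWGN) channel is an exception: linear schemes of the Schalkwijk–Kailath type [3] stabilize the plant whenever $H$ is below capacity [4], [5]. This leaves the question of whether capacity remains the right criterion in a Gaussian network. We show that it does.

The problem was studied by Yüksel and Başar [6] for two channels in series, and by Zaidi, Oechtering, Yüksel and Skoglund [7] for relay networks. Sensors, relays and controllers exchange signals over Gaussian channels under average power constraints, and the aim is to keep a moment of the state bounded. The necessary conditions in [7] are information-theoretic, while the sufficient ones come mostly from linear policies. For a cascade, the ratio between the two grows without bound with the number of hops.

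Our main result, Theorem 1, identifies the stabilizability region of any number of plants sharing any memoryless Gaussian network. It is the capacity region the network would have if every controller had a noiseless feedback link to its sensor, although no such link is present. Theorem 2 treats estimation without control. It shows that a noisy feedback link of fixed quality suffices for tracking at all entropies below the forward capacity.

For example, take a scalar plant with pole $\lambda$ and ten AWGN hops at 10 dB each. Amplify-and-forward relaying stabilizes the plant for $|\lambda|<1.28$. The true threshold is $\sqrt{11}\approx3.32$, whatever the number of hops.

Our starting point is the scheme of Ben-Yishai and Shayevitz [1]. They treat feedback as a side-information problem, in the manner of [8]. An exponentially amplified estimate is sent modulo a lattice, and the other terminal subtracts what it already knows. They analyze the scheme by coupling it to an ideal system. In their scheme a single aliasing event is fatal, so it cannot run forever, as a control loop must.

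We make aliasing repairable. The lattice point removed by the modulo operation is almost always zero. It can therefore be sent separately, by a code that gives zero no energy and protects every point extremely well. In the control problem the sensor knows this lattice point, and the plant itself serves as a noisy feedback link. In the tracking problem neither terminal knows the point, so the terminals search for it by enlarging the modulus.

*Related work.* Sahai and Mitter [2] characterized moment stabilization under bounded disturbances by the anytime capacity. We borrow two of their ideas: signaling to the sensor through the plant, and turning a stabilizer into a channel code. For parallel Gaussian channels, nonlinear schemes reach capacity in special cases, such as scalar or noiseless plants [7], [9]. Conditions under which linear schemes reach capacity on vector channels appear in [10], [11]. The correspondence between linear stabilization and linear feedback codes was developed in [12], [13]. Theorem 1 extends it to arbitrary codes. Spending high energy on rare events goes back to Kramer [14]; see also [15], [16]. Checking the receiver's decision through a fed-back hash is used in [17], [18], and adaptive zooming in [19]. We know of no earlier tight condition for a noisy plant over a Gaussian cascade.

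*Organization.* Sections II and III give the notation and the model, and Section IV the building blocks. Section V treats control and Section VI treats tracking.

## II. Notation and Definitions

We write $|\cdot|$ for the maximum norm and its induced matrix norm, and $\|\cdot\|$ for the Euclidean norm. Logarithms are to base 2. The letter $c$ denotes positive constants that depend neither on the frame length $n$ nor on the frame index. Rounding acts coordinatewise, with ties rounded up. Reduction modulo the lattice $\Delta\mathbb Z^d$ is
$$\mathbb M_\Delta[x]=x-\Delta\,\mathrm{round}(x/\Delta).$$

*The entropy of a plant.* For a square matrix $A$ with eigenvalues $\lambda_l$, counted with multiplicity, let
$$H(A)=\sum_l\log\max(1,|\lambda_l|),\qquad \rho(A)=\max_l|\lambda_l|.$$

## III. Setup

The network has finitely many nodes and obeys
$$Y_t=GX_t+Z_t .$$
Here $G$ is a fixed real matrix, and the $Z_t$ are i.i.d. $\mathcal N(0,\Sigma)$ with $\Sigma$ positive definite. Each coordinate of $X_t$ and of $Y_t$ belongs to one node, so the nonzero entries of $G$ define a directed graph on the nodes. The inputs are divided into $J$ groups, each owned by one node. Group $j$ has a power limit $P_j>0$:
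$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\|X_{j,t}\|^2\le P_j. \tag{1}$$

There are $K$ plants. Omitting the plant index $i$, each has the form
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad y_t=Fx_t+v_t,$$
with $(A,B)$ stabilizable, $(A,F)$ detectable and entropy $H_i=H(A)>0$. Sensor $i$ and controller $i$ sit at nodes of the network, and a directed path leads from the first to the second. No node hosts both a sensor and a controller.

A node's input at time $t$ may depend on its earlier outputs and its private randomness. It may also depend on the measurements, up to time $t$, of any sensor it hosts. The control $u_t$ depends on the randomness of the controller's node and on that node's outputs up to time $t$.

Fix $\eta\ge1$. The initial states and the disturbances $w_t,v_t$ have uniformly bounded $\eta$-th moments. They are jointly independent of the channel noise and the nodes' randomness, and are otherwise arbitrary. The plants are *$\eta$-stabilizable* if some policy obeying (1) achieves
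$$\sup_t\mathbb E\big(|x_t|^\eta+|u_t|^\eta\big)<\infty$$
for every plant.

The *feedback capacity region* $\mathcal C$ is defined by a communication problem on the same network. Sensor $i$ holds an independent uniform message for controller $i$, and sees the past outputs of that controller's node without noise. Then $\mathcal C$ is the closure of the set of rate vectors achieved by block codes with vanishing average error probability and expected power at most $P_j$ in group $j$.

## IV. Preliminaries

### A. Modulo Arithmetic and Counting

Let $A$ be $d\times d$, and let $\mathcal I_n$ be the set of integer vectors within distance 2 of $A^n[-4,4]^d$.

**Proposition 1.**

1. $x-\mathbb M_\Delta[x]\in\Delta\mathbb Z^d$, and $|\mathbb M_\Delta[x]|\le\min(|x|,\Delta/2)$.
2. $\mathbb M_\Delta\big[x-\mathbb M_\Delta[y]\big]=\mathbb M_\Delta[x-y]$.
3. $\mathcal I_n$ has at most $2^{n(H(A)+o(1))}$ elements.
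4. The set $\{x:|x|\le n,\ |A^nx+b|\le n\}$ has volume at most $2^{-n(H(A)-o(1))}$, uniformly in $b$.

*Proof.* The first two claims follow from the definition. Let $\sigma_l$ be the singular values of $A^n$. Gelfand's formula, applied to exterior powers, gives
$$\prod_l\max(1,\sigma_l)=\max_{0\le k\le d}\|\wedge^kA^n\|=2^{n(H(A)+o(1))}.$$
The unit cubes centered at the points of $\mathcal I_n$ lie in a rotated box with sides $c(1+\sigma_l)$. The set in the last claim lies in a rotated box with sides $cn/\max(1,\sigma_l)$. ∎

### B. Sending a Lattice Point

**Lemma 1 (point code).** *Fix $\gamma\in(0,1)$ and a directed path. For each $n\ge1$, any $k\in\mathbb Z^d$ can be sent along the path, with all other nodes silent, in a number of slots that does not depend on $n$. Uniformly in $k$:*

*(a) each input group spends expected energy at most $c(1+n^2|k|^\gamma)$;*

*(b) if $\hat k$ is the decoded point and $S=(1+|k|+|\hat k|)\mathbf 1\{\hat k\ne k\}$, then $\mathbb ES^p\le c_p\,e^{-n^2/c}$ for every $p>0$.*

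*Proof.* Choose an integer $\ell\ge4d/\gamma$. List $\mathbb Z^d$ and $\mathbb Z^\ell$ in order of nondecreasing maximum norm, and let $\psi$ match the two lists. Then $\psi(0)=0$, and counting points in cubes gives
$$\|\psi(k)\|\le c|k|^{d/\ell},\qquad |k|\le c\|\psi(k)\|^{\ell/d}.$$

The codeword for $k$ is $n\|z\|z$, where $z=\psi(k)$. Its coordinates are sent one hop at a time. Each node divides what it receives by the gain of the hop and forwards the result. The last node thus obtains the codeword plus a Gaussian vector $N$ of fixed covariance. The codeword has energy $n^2\|z\|^4\le cn^2|k|^\gamma$, which proves (a).

For any vectors $z,z'$,
$$\big\langle\|z\|z-\|z'\|z',\,z-z'\big\rangle=\tfrac12(\|z\|+\|z'\|)\big(\|z-z'\|^2+(\|z\|-\|z'\|)^2\big).$$
Hence distinct codewords are at distance at least $n(\|z\|+\|z'\|)/2$. If the nearest-codeword decoder returns $\hat z\ne z$, then
$$1\le\|z\|+\|\hat z\|\le4\|N\|/n.$$
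Therefore $S\le c(1+\|N\|)^{\ell/d}\,\mathbf 1\{\|N\|\ge n/4\}$, which gives (b). ∎

Since $S\ge1$ on an error, (b) also bounds the error probability.

### C. Block Codes with Coarse and Late Feedback

**Lemma 2.** *Suppose some point of $\mathcal C$ exceeds $(R_1,\dots,R_K)$ in every coordinate, with all $R_i>0$. Then there are positive constants $n_0,b,\theta,\zeta_0$ such that, for every $m$, there is a code of length $n_1=mn_0$ with at least $2^{n_1R_i}$ messages for pair $i$ and the following properties.*

*(a) Before the block, controller $i$ draws a dither from a finite set, and sensor $i$ is told its value. In each slot the controller feeds back one symbol from a finite alphabet. That symbol is first used $m$ slots later.*

*(b) All inputs lie in $[-b,b]$, whichever dithers and symbols the sensors are given.*

*(c) For every fixed tuple of messages, the error probability is at most $e^{-\zeta_0n_1}$, and group $j$ spends expected energy at most $(1-\theta)n_1P_j$.*

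*If the given point of $\mathcal C$ is achievable without feedback, no feedback symbols are needed.*

The proof is in Appendix A.

## V. Control without Feedback Links

### A. The Proposed Scheme

We may assume that each plant is controllable and observable. Indeed, in the Kalman decomposition the uncontrollable part is stable and driven only by the disturbances, so it can be absorbed into $w$ and $v$. The unobservable part of the remainder is also stable. Its $\eta$-th moment is bounded once those of the other states and of the control are. Neither reduction changes the entropy.

Let $d$ be the dimension of the plant. Let $r\le d$ be the least positive integer with $FA^{r-1}B\ne0$, and choose vectors $g,h$ with $h^{\mathsf T}FA^{r-1}Bg=1$.

Time is divided into frames of $n$ slots, and $t$ is counted from the start of the frame. The state at that moment is $x$. The control is zero unless specified. All loops pass through the following phases together.

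**(A) Folding.**

- **Sensor:** Use the first $d$ measurements to form a linear estimate $\hat x=x+\xi$, where $\xi$ depends only on the disturbances in this frame. Compute
$$k=\mathrm{round}(\hat x/\Delta),\qquad a=\mathrm{round}\big(8A^n\mathbb M_\Delta[\hat x]/\Delta\big)\in\mathcal I_n .$$
Aliasing is the event $k\neq0$.

**(B) Transmission.**

- **Sensor ⇒ Controller:** Send $k$ by the point code, the $K$ loops taking turns. Then all loops send their messages $a$ by the code of Lemma 2. The controller obtains $\hat k$ and $\hat a\in\mathcal I_n$.
- **Controller ⇒ Sensor:** Represent the dither and each feedback symbol by an integer $q_t$, and apply $u_t=\Delta q_tg$. The dither is sent $r$ slots before the block code starts.
- **Sensor:** At time $t+r$, subtract the known part of the measurement and read
$$\hat q_t=\mathrm{round}\Big(\Delta^{-1}h^{\mathsf T}\Big(y_{t+r}-FA^{t+r}\hat x-\Delta\sum_{\tau<t}FA^{t+r-1-\tau}Bg\,\hat q_\tau\Big)\Big). \tag{2}$$
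The sum runs over the earlier signaling slots. A value outside the alphabet is replaced by a fixed symbol.

**(C) Actuation.**

- **Controller:** Choose the last $d$ controls so that all controls of the frame together add $-\Delta(A^n\hat k+\hat a/8)$ to the state at time $n$. This is possible by controllability.

The overhead $n-n_1$ depends on $\gamma$ but not on $m$. No node keeps any data from one frame to the next.

### B. Main Result: The Stabilizability Region

**Theorem 1.**

*(a) If some point of $\mathcal C$ exceeds $(H_1,\dots,H_K)$ in every coordinate, the plants are $\eta$-stabilizable.*

*(b) Suppose the initial states have bounded densities and are independent of one another and of the disturbances. If the plants are $\eta$-stabilizable, then $(H_1,\dots,H_K)\in\mathcal C$.*

Part (a) is proved in Subsection V-C and part (b) in Appendix B.

**Corollary 1.** *Each condition below is sufficient for $\eta$-stabilizability. Under the assumption of Theorem 1(b), its non-strict version is necessary.*

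1. *For one plant and a cascade of independent AWGN channels: $H<\min_l\frac12\log(1+\mathrm{SNR}_l)$.*
2. *For one plant and a network of independent AWGN links with separate power limits: $H$ is below the minimum cut.*
3. *For one plant and a parallel or multi-antenna Gaussian channel with a total power limit: $H$ is below the water-filling capacity.*
4. *For two plants whose controllers sit at the output of the channel $Y=X_1+X_2+Z$ with unit noise: for some $\varrho\in[0,1]$,*
$$H_i<\tfrac12\log\big(1+P_i(1-\varrho^2)\big),\quad i=1,2,\qquad H_1+H_2<\tfrac12\log\big(1+P_1+P_2+2\varrho\sqrt{P_1P_2}\big).$$

*Proof.* In the first three cases the stated value is the capacity without feedback, and it meets the cut-set bound [20]. A link from the destination to the source does not change that bound. The last case is Ozarow's feedback capacity region [21]. ∎

**Remark 1.** The region does not depend on $\eta$. The disturbances need only the moment that is demanded of the state.

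**Remark 2.** In the last case of Corollary 1, the stabilizability region is strictly larger than the capacity region of the channel that is physically present. The plants supply the missing feedback.

### C. Proof of Theorem 1(a)

Choose rates $R_i>H_i$ to which Lemma 2 applies. By Proposition 1, the code has enough messages for $\mathcal I_n$ when $m$ is large. We fix $\gamma$ below, using only constants that do not depend on it, and then take $m$ large.

Let $N_f$ be the largest value of $|w_t|+|v_t|$ in frame $f$, over all plants. Then
$$\mathbb EN_f^\eta\le cn,\qquad \Pr(N_f>e^n)\le cne^{-n}. \tag{3}$$
There is a constant $c_0$, depending only on the plants, such that for large $n$:

- $|A^n|$ and the norms of the points of $\mathcal I_n$ are at most $e^{c_0n}$;
- each of $\xi$, the vector $\sum_{t<n}A^{n-1-t}w_t-A^n\xi$, and the numbers $h^{\mathsf T}\big(v_t+F\sum_{\tau<t}A^{t-1-\tau}w_\tau-FA^t\xi\big)$ for $t<n$ has norm at most $e^{c_0n}N_f$.

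Set $\Delta=e^{(c_0+2)n}$.

Following [1], we introduce a *coupled system* for each frame. It has the same messages, dithers and channel noise as the real one, but its sensors are handed the integers $q_t$ without error.

**Lemma 3.** *If $N_f\le e^n$, the two systems have the same network signals in frame $f$.*

*Proof.* Suppose that all earlier symbols were read correctly. By the definition of $r$, controls applied after time $t$ do not affect $y_{t+r}$. The quantity rounded in (2) therefore differs from $q_t$ by at most $e^{c_0n}N_f/\Delta\le e^{-n}$. So $\hat q_t=q_t$, and for $m\ge r$ the symbol arrives before it is needed. Induction on time finishes the proof. ∎

The messages are independent of the frame's dithers and of the channel noise during the block code. Hence Lemma 2(c) applies to the coupled system, and
$$\Pr(\hat a\ne a)\le e^{-\zeta_0n_1}+cne^{-n}. \tag{4}$$

*Stability.* Let $x^+$ be the state at the start of the next frame. Substituting $x=\Delta k+\mathbb M_\Delta[\hat x]-\xi$ into the plant equation gives
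$$\frac{x^+}{\Delta}=A^n(k-\hat k)+\frac{a-\hat a}{8}+\omega,\qquad |\omega|\le\frac1{16}+e^{-2n}N_f. \tag{5}$$
We have $|k-\hat k|\le S$, and Lemma 1(b) is uniform in $k$. So for large $n$,
$$\big(\mathbb E|x^+/\Delta|^\eta\big)^{1/\eta}\le e^{c_0n},$$
whatever the law of $x$.

Within a frame, the states and controls are fixed linear functions of $x$, $\hat k$, the disturbances, and the bounded quantities $\hat a$ and $q_t$. Also
$$|\hat k|\le|x|/\Delta+e^{-2n}N_f+1+S.$$
All $\eta$-th moments are therefore bounded uniformly in time.

*Aliasing.* By (5), the next frame has $k=0$ whenever $\hat k=k$, $\hat a=a$ and $N_f,N_{f+1}\le e^n$. The first frame has $k=0$ whenever $|x_0|\le e^n$ and $N_0\le e^n$. By (3), (4) and Lemma 1(b), there is a $\zeta>0$, independent of $\gamma$, such that for large $n$ every frame satisfies
$$\Pr(k\ne0)\le e^{-\zeta n},\qquad \mathbb E|k|\le2e^{c_0n}.$$
Now fix $\gamma$ so that $\gamma c_0<(1-\gamma)\zeta$. By Hölder's inequality,
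$$\mathbb E|k|^\gamma\le(\mathbb E|k|)^\gamma\Pr(k\ne0)^{1-\gamma},$$
and the right side is exponentially small in $n$.

*Power.* By Lemma 1(a), the point codes cost bounded expected energy per frame. By Lemmas 2 and 3, the block code costs group $j$ at most
$$(1-\theta)n_1P_j+cb^2n\Pr(N_f>e^n).$$
For large $n$ the total is below $nP_j$ in every frame. This proves (1). ∎

### D. Numerical Results

Consider a scalar plant and $L$ identical hops. Amplify-and-forward relays turn the cascade into a single AWGN channel with
$$1+\mathrm{SNR}_{\rm eff}^{-1}=(1+\mathrm{SNR}^{-1})^L.$$
The table gives the resulting threshold on $|\lambda|$ at $\mathrm{SNR}=10$ dB, next to the true one.

| Hops $L$ | 1 | 2 | 5 | 10 | 20 |
|---|---|---|---|---|---|
| Amplify-and-forward | 3.32 | 2.40 | 1.62 | 1.28 | 1.08 |
| Theorem 1 | 3.32 | 3.32 | 3.32 | 3.32 | 3.32 |

### E. Discussion

The usual obstacle to stabilization near capacity is that decoding errors must be rarer than $\rho(A)^{-\eta n}$. Here any positive error exponent is enough. A decoding error merely produces a nonzero lattice point in the next frame. The point is then removed at an energy cost of order $n^2|k|^\gamma$, and $\gamma$ can be made as small as we wish. The argument relies on (1) being a constraint in expectation, and it does not apply to peak-limited channels.

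Theorem 1 concerns stability only. The moment bounds are very large near the boundary of $\mathcal C$, and the boundary itself is not decided. For networks whose feedback capacity region has no known formula, the theorem shows that the control problem and the coding problem have the same answer.

## VI. Tracking with Noisy Feedback

We now remove the control. A sensor observes the process $x_{t+1}=Ax_t+w_t$, with $H(A)>0$, and an estimator must keep $\sup_t\mathbb E|x_t-\hat x_t|^\eta$ finite. The forward network is as in Section III, and its capacity without feedback is $C$. A separate AWGN channel, with independent noise, power limit $\tilde P$ and capacity $\tilde C$, leads from the estimator to the sensor. As in [1], the two terminals share randomness.

The sensor no longer sees the estimation error. The estimate grows exponentially, so it cannot be fed back linearly. It is therefore fed back modulo a lattice, and the sensor uses the state as side information.

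### A. Description of the Scheme

For frames $f\ge0$ define the integer state and its innovation,
$$z_f=\mathrm{round}(x_{fn}/\Delta),\qquad a_f=z_f-\mathrm{round}(A^nz_{f-1}).$$
The estimator keeps an estimate $\hat z_f$. The sensor keeps a modulus $Q_f$, which is a power of two.

Fix $\tilde R<\tilde C$, and choose $\tilde P'<\tilde P$ so that the reverse capacity at power $\tilde P'$ still exceeds $\tilde R$. For each frame and each $z\in\mathbb Z^d$, the shared randomness supplies an independent *signature* made of $n_1$ i.i.d. $\mathcal N(0,\tilde P')$ symbols. It also supplies the dithers of Lemma 2.

**(A) Initialization.** Set $z_{-1}=\hat z_{-1}=0$ and $Q_{-1}=1$.

**(B) Iteration, in frame $f$.**

- **Sensor ⇒ Estimator:** Send $a_f$ by the code of Lemma 2, or send 0 if $a_f\notin\mathcal I_n$. The estimator decodes $\hat a_f\in\mathcal I_n$ and forms $\bar z_f=\mathrm{round}(A^n\hat z_{f-1})+\hat a_f$.
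- **Estimator ⇒ Sensor:** In the same $n_1$ slots, send the signature of $\hat z_{f-1}$.
- **Sensor:** Compute the information density between the received word and the signature of $z_{f-1}$. The test *passes* if this is at least $n_1\tilde R$. Set $Q_f=\max(1,Q_{f-1}/2)$ on a pass, and $Q_f=2^\kappa Q_{f-1}$ on a failure.
- **Sensor ⇒ Estimator:** Send $Q_f-1$ by the point code. The estimator takes $\hat Q_f$ to be one plus the absolute value of what it decodes.
- **Estimator ⇒ Sensor:** Send $\mathbb M_{\hat Q_f}[\bar z_f]$ by the point code. Call the decoded point $b_f$.
- **Sensor ⇒ Estimator:** Send $\mathbb M_{Q_f}[z_f-b_f]$ by the point code. The estimator adds the decoded point to $\bar z_f$ and obtains $\hat z_f$.

**(C) Estimation.** At time $t$, output $\hat x_t=\Delta A^{t-fn}\hat z_f$, where $f$ is the last completed frame.

### B. Main Result: The Tracking Threshold

**Theorem 2.** *Suppose $x_0$ and the $w_t$ have uniformly bounded moments of some order greater than $\eta$. If*
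$$H(A)<C\qquad\text{and}\qquad \eta\log\rho(A)<\tilde C,$$
*then for suitable parameters the scheme obeys all power constraints and achieves $\sup_t\mathbb E|x_t-\hat x_t|^\eta<\infty$.*

**Corollary 2.** *Let the forward network be one of the first three in Corollary 1, let $x_0$ be as in Theorem 1(b), and let the moments be as in Theorem 2. If $\tilde C\ge\eta C$, then tracking is possible for $H(A)<C$ and impossible for $H(A)>C$.*

Sufficiency follows from $\log\rho(A)\le H(A)$. Necessity is shown at the end of Appendix B.

### C. Proof of Theorem 2

Choose $\delta>0$ and $\tilde R$ so that $\beta=\eta+\delta$ is at most the order of the available moments and
$$\beta\log\rho(A)<\tilde R<\tilde C.$$
Use Lemma 2 at a rate between $H(A)$ and $C$. Take $\Delta$ as in Subsection V-C, and put
$$\kappa=\lceil n\tilde C/\delta\rceil,\qquad \Lambda=|A^n|+1.$$

*Elementary bounds.* If $\hat z_{f-1}\ne z_{f-1}$, the received word is independent of the signature being tested. By Markov's inequality, the test then passes with conditional probability at most $2^{-n_1\tilde R}$. If $\hat z_{f-1}=z_{f-1}$, the Chernoff bound shows that the test fails with exponentially small probability.

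For $f\ge1$, the innovation $a_f$ is within distance $1+e^{-2n}N_{f-1}$ of $A^n[-\frac12,\frac12]^d$. Also $a_0=0$ unless $|x_0|>e^n$. Let $D_f=|a_f-\hat a_f|$. There are thus constants $\zeta,c_1>0$, independent of $\gamma$, such that for large $n$ a false failure has conditional probability at most $e^{-\zeta n}$, and
$$\Pr(D_f\ne0)\le e^{-\zeta n},\qquad \mathbb ED_f^\beta\le e^{c_1n}.$$
By Hölder's inequality we can fix $s_0\in(0,1)$ with $\mathbb ED_f^{\beta s_0}\le e^{-\zeta n/2}$. Then fix $\gamma\le s_0$ so that $2^{\gamma\kappa}\le e^{\zeta n/8}$ for large $n$. From here on $n$ is large.

*The modulo exchange.* Write $e_f=z_f-\hat z_f$ and $\bar e_f=z_f-\bar z_f$. Since $e_{f-1}$ is an integer vector,
$$|\bar e_f|\le\Lambda|e_{f-1}|+D_f .$$
Let $S_f$ be the sum of the variables $S$ of the three point codes in frame $f$. Given everything that precedes the exchange, $\Pr(S_f>0)$ and each fixed moment of $S_f$ are at most $ce^{-n^2/c}$.

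If $S_f=0$, Proposition 1 gives $e_f=\bar e_f-\mathbb M_{Q_f}[\bar e_f]\in Q_f\mathbb Z^d$. Hence
$$S_f=0\ \text{ and }\ e_f\ne0\quad\Longrightarrow\quad|e_f|\ge Q_f. \tag{6}$$
In every case, the correction sent by the sensor has norm at most $|\bar e_f|+S_f$. If the first point was decoded wrongly, this holds because $Q_f\le S_f$. Otherwise the correction equals $\mathbb M_{Q_f}[\bar e_f-\epsilon]$, where $\epsilon$ is the error in $b_f$ and $|\epsilon|\le S_f$. Decoding the correction adds an error of at most $S_f$. Thus
$$|e_f|\le2|\bar e_f|+2S_f\le2\big(\Lambda|e_{f-1}|+D_f+S_f\big). \tag{7}$$

*The error relative to the modulus.* Define
$$U_f=|e_f|^\beta Q_f^{-\delta}.$$
For $s\in\{s_0,1\}$, (7) gives
$$U_f^s\le6^\beta\Big[\Lambda^{\beta s}(Q_{f-1}/Q_f)^{\delta s}\,U_{f-1}^s+D_f^{\beta s}+S_f^{\beta s}\Big].$$
The first term vanishes unless $e_{f-1}\ne0$. In that case the conditional mean of $\Lambda^\beta(Q_{f-1}/Q_f)^\delta$ is at most
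$$\Lambda^\beta\big(2^{-\delta\kappa}+2^\delta2^{-n_1\tilde R}\big).$$
This tends to zero, because $\Lambda=2^{n(\log\rho(A)+o(1))}$. By Jensen's inequality,
$$\mathbb EU_f^s\le\tfrac12\mathbb EU_{f-1}^s+6^\beta\,\mathbb E\big(D_f^{\beta s}+S_f^{\beta s}\big).$$
Since $U_{-1}=0$, we conclude that
$$\sup_f\mathbb EU_f<\infty,\qquad \sup_f\mathbb EU_f^{s_0}\le ce^{-\zeta n/2}. \tag{8}$$

*The tracking error.* When $S_f=0$, (6) gives $|e_f|^\eta\le U_f$. For the other case, (7) gives
$$\mathbb E\big[|e_f|^\eta\mathbf 1\{S_f>0\}\big]\le ce^{-n^2/c}\big(\Lambda^\eta\,\mathbb E|e_{f-1}|^\eta+\mathbb ED_f^\eta+1\big)\le\tfrac12\mathbb E|e_{f-1}|^\eta+1 .$$
With (8), this shows that $\mathbb E|e_f|^\eta$ is bounded in $f$. The estimator predicts at most $2n$ steps ahead of time $fn$. So $\mathbb E|x_t-\hat x_t|^\eta$ is bounded as well.

*Power.* Let $W_f=Q_f^\gamma-1$. The update of the modulus gives
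$$W_{f+1}\le2^{-\gamma}W_f+2^{\gamma\kappa}Q_f^\gamma\,\mathbf 1\{\text{the test fails in frame }f+1\}.$$
A failure falls under one of three cases:

- $e_f=0$. The failure is false and has conditional probability at most $e^{-\zeta n}$.
- $S_f>0$. Given $Q_f$, this has probability at most $ce^{-n^2/c}$.
- $e_f\ne0$ and $S_f=0$. Then (6) gives $U_f\ge Q_f^\eta\ge Q_f\ge1$, so $Q_f^\gamma\le U_f^{s_0}$.

By (8) and the choice of $\gamma$,
$$\mathbb EW_{f+1}\le2^{-\gamma}\,\mathbb EW_f+e^{-\zeta n/4}(1+\mathbb EW_f).$$
Since $W_{-1}=0$, this gives $\sup_f\mathbb EW_f\le ce^{-\zeta n/4}$.

Each of the three transmitted points has norm at most $Q_f-1+S_f$. Moreover $(Q_f-1)^\gamma\le W_f/(1-2^{-\gamma})$. By Lemma 1(a), the point codes cost bounded expected energy per frame. The block code and the signature leave an energy margin proportional to $n$, so all power constraints hold. ∎

### D. Discussion

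For mean-square tracking over one AWGN channel, Corollary 2 asks that the feedback capacity be at least twice the forward capacity. Beyond that finite quality, noiseless feedback would not improve the threshold. We do not claim that the factor two is the best possible. Finding the weakest feedback link that preserves the Shannon threshold remains open.

## Appendix A: Proof of Lemma 2

Choose rates $R_i'>R_i$ that are still strictly below the given point of $\mathcal C$. Padding with silent slots gives a $\theta>0$ with the following property. For every $\varepsilon>0$ there is an arbitrarily long feedback code with length $n_0$, with $M_i\ge2^{n_0R_i'}$ messages, error probability at most $\varepsilon/2$, and energies at most $(1-2\theta)n_0P_j$. Take $\varepsilon$ small and $n_0$ large so that
$$(1-4\varepsilon)\log M_i-1\ge n_0R_i\quad\text{for all }i. \tag{9}$$

*Clipping.* Clip every input coordinate to $[-b,b]$. Run with the same noise, the clipped and original codes agree unless an original input exceeds $b$ in absolute value. That event has probability $o(b^{-2})$, since the inputs are square integrable. So the error probability and the energies increase by $o(1)$ as $b\to\infty$. Fix a large $b$.

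*Quantizing the feedback.* Let $\mu$ be the joint law of the messages and all outputs under the clipped code. Take a refining sequence of finite quantizers, indexed by $q$, that generates the Borel sets. At each node hosting a sensor, replace every input by its $\mu$-conditional expectation given the node's messages, its own past outputs and the quantized past feedback.

The new input functions $X_t^{(q)}$ are bounded by $b$. They converge to $X_t$ in $L^2(\mu)$ by martingale convergence. If $\mu_q$ is the law under the new code, the chain rule gives, in nats,
$$D(\mu\|\mu_q)=\tfrac12\sum_{t}\mathbb E_\mu\big\|\Sigma^{-1/2}G(X_t-X_t^{(q)})\big\|^2\longrightarrow0 .$$
By Pinsker's inequality and boundedness, the error probability and the energies converge. We thus obtain an inner code with finite-alphabet feedback, error probability at most $\varepsilon$ and energies at most $(1-\theta)n_0P_j$.

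*Concatenation.* We add an outer code in the usual way [22]. The Gilbert–Varshamov bound gives a code in $\mathbb Z_{M_i}^m$ with minimum distance above $4\varepsilon m$ and at least $2^{-m}M_i^{(1-4\varepsilon)m}$ words. By (9), this is at least $2^{n_1R_i}$.

The dither of pair $i$ is uniform on $\mathbb Z_{M_i}^m$ and is added to the outer codeword. The $m$ resulting symbols are sent by $m$ copies of the inner code, which take slots in rotation. This gives the delay in (a).

For any fixed outer messages, the inner messages are independent and uniform. The energy bound follows, and the copies fail independently, each with probability at most $\varepsilon$. Outer decoding succeeds unless more than $2\varepsilon m$ copies fail. By Hoeffding's inequality, that has probability at most $e^{-2\varepsilon^2m}$. ∎

## Appendix B: The Converse

We adapt the simulation argument of [2]. Fix a stabilizing policy, positive rates $R_i<H_i$ and a length $T$. For the moment, let all nodes know the disturbances and all the nodes' randomness. For each $i$, draw $\lceil2^{TR_i}\rceil$ codewords independently from the law of the initial state of plant $i$.

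Sensor $i$ simulates its plant, starting from the codeword selected by its message. It can compute the controls from the noiseless feedback, because the controller's node hosts no sensor. All nodes follow the policy. The signals then have the same law as in the control system, so the expected energies are at most $T(P_j+o(1))$.

Controller $i$ knows $b_T=\sum_{t<T}A^{T-1-t}(Bu_t+w_t)$. It looks for a unique codeword in
$$\{x:\ |x|\le T,\ |A^Tx+b_T|\le T\}.$$
Since $x_T=A^Tx_0+b_T$ has a bounded $\eta$-th moment, the true codeword lies in this set with probability tending to one. The other codewords are independent of $b_T$ and have a bounded density. By Proposition 1, the probability that any of them lies in the set is at most $2^{T(R_i-H_i+o(1))}$. So the average error probability $\varepsilon_T$ tends to zero.

It remains to remove the shared randomness. Each of its values defines a deterministic code, with an error probability and $J$ energies. By Carathéodory's theorem, the mean of this vector is a convex combination of at most $J+2$ of its values, with weights $p_l$.

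Fix an integer $L$. Use the $l$-th deterministic code $\lfloor Lp_l\rfloor$ times, and pad with silence to length $(L+1)T$. The error probability is at most $L\varepsilon_T$, and the power limits hold for large $T$. The rates are at least $R_i(L-J-2)/(L+1)$. Letting $T\to\infty$, then $L\to\infty$ and $R_i\uparrow H_i$, proves Theorem 1(b).

For Corollary 2, apply the same argument with $b_T=\sum_{t<T}A^{T-1-t}w_t-\hat x_T$, and include the reverse-channel noise in the shared randomness. Then $H(A)$ is at most the feedback capacity of the forward network, which in those cases equals $C$. ∎

## References

[1] A. Ben-Yishai and O. Shayevitz, "Interactive schemes for the AWGN channel with noisy feedback," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[2] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: Scalar systems," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

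[3] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[4] S. Tatikonda, A. Sahai, and S. Mitter, "Stochastic linear control over a communication channel," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[5] J. H. Braslavsky, R. H. Middleton, and J. S. Freudenberg, "Feedback stabilization over signal-to-noise ratio constrained channels," *IEEE Trans. Autom. Control*, vol. 52, 2007.

[6] S. Yüksel and T. Başar, "Control over noisy forward and reverse channels," *IEEE Trans. Autom. Control*, vol. 56, 2011.

[7] A. A. Zaidi, T. J. Oechtering, S. Yüksel, and M. Skoglund, "Stabilization of linear systems over Gaussian networks," *IEEE Trans. Autom. Control*, vol. 59, 2014.

[8] Y. Kochman and R. Zamir, "Joint Wyner–Ziv/dirty-paper coding by modulo-lattice modulation," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

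[9] U. Kumar, J. Liu, V. Gupta, and J. N. Laneman, "Stabilizability across a Gaussian product channel: Necessary and sufficient conditions," *IEEE Trans. Autom. Control*, vol. 59, 2014.

[10] A. A. Zaidi, S. Yüksel, T. J. Oechtering, and M. Skoglund, "On the tightness of linear policies for stabilization of linear systems over Gaussian networks," *Syst. Control Lett.*, vol. 88, 2016.

[11] B. Han, O. Sabag, V. Kostina, and B. Hassibi, "Coded Kalman filtering over MIMO Gaussian channels with feedback," in *Proc. IEEE ISIT*, 2024.

[12] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[13] E. Ardestanizadeh, P. Minero, and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:1102.3214.

[14] A. J. Kramer, "Improving communication reliability by use of an intermittent feedback channel," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

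[15] R. G. Gallager and B. Nakiboğlu, "Variations on a theme by Schalkwijk and Kailath," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[16] Y.-H. Kim, A. Lapidoth, and T. Weissman, "Error exponents for the Gaussian channel with active noisy feedback," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[17] S. C. Draper and A. Sahai, "Variable-length channel coding with noisy feedback," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[18] R. Mirghaderi, A. Goldsmith, and T. Weissman, "Achievable error exponents in the Gaussian channel with rate-limited feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[19] G. N. Nair and R. J. Evans, "Stabilizability of stochastic linear systems with finite feedback data rates," *SIAM J. Control Optim.*, vol. 43, 2004.

[20] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[21] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

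[22] G. D. Forney, Jr., *Concatenated Codes*. MIT Press, 1966.
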